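\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fac}{\mathfrak{a}_{\mathbb{C}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathrm{T}}
\newcommand{\CM}{\mathrm{CM}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A uniform asymptotic expansion of the Heckman-Opdam hypergeometric
functions in terms of the Whittaker functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any root system, we expand the Heckman-Opdam hypergeometric function of large multiplicity in a Borel summable series of differential operators applied to the class one Whittaker function. The remainder estimate gives the optimal rate and the optimal range of uniformity for the limit transition between the two functions.
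\end{abstract}

\section*{Introduction}

The trigonometric Calogero-Moser model and the non-periodic Toda model each have a distinguished joint eigenfunction. For the first it is the Heckman-Opdam hypergeometric function (cf.\ \cite{HS,Op}), and for the second it is the class one Whittaker function (cf.\ \cite{Ja,Ha}). If the multiplicities $k_\alpha$ tend to infinity and the space variable is translated suitably, the first Hamiltonian degenerates to the second (cf.\ \cite{In}).

Shimeno \cite[Theorem 3]{Sh} proved the corresponding limit formula for the eigenfunctions. His theorem concerns a reduced root system, a fixed generic spectral parameter, a fixed point of a Weyl chamber, and a particular curve of real multiplicities. Oshima and Shimeno \cite{OS} studied more general confluences, including those of type $BC_n$, and obtained holomorphic limits characterized by moderate growth. The case $BC_n$ was also treated by van Diejen and Emsiz \cite{DE}. To our knowledge, no rate of convergence has been given in higher rank. In rank one the problem belongs to the asymptotic theory of Legendre and Gauss functions (cf.\ \cite{NO}). Error bounds for a different limit, from type $BC$ to type $A$, are due to R\"osler and Voit \cite{RV}.

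In this paper we replace the limit formula by a complete expansion with a uniform remainder. Let $\cF$ be the translated hypergeometric function, normalized as in (\ref{eq:defF}), and let $\cW$ be the Whittaker function. Put
\[
\kappa=\min_\alpha|k_\alpha-\tfrac12|,\qquad
\Lambda=\max\{1,|\lambda|,|e^{-(\alpha_1,x)/2}|,\dots,|e^{-(\alpha_n,x)/2}|\},
\]
where the $\alpha_i$ are the simple roots. We construct differential operators $U_j=O(\kappa^{-2j})$, independent of $\lambda$, whose formal sum conjugates the Toda Hamiltonian to the Calogero-Moser Hamiltonian. Our main result (Theorem~\ref{thm:main}) implies that for each $N\ge1$
\[
\cF=\cW+U_1\cW+\dots+U_{N-1}\cW
+O\Big(\Big(\frac{\Lambda^3}{\kappa^2}\Big)^N
\sup_{|y|\le1/\Lambda}|\cW(\lambda;x+y)|\Big)
\]
as $\kappa\to\infty$, uniformly for all complex $\lambda$ and $x$ with $\Lambda\le\kappa^{2/3}$. The root system may be non-reduced. The multiplicities may be complex, in a sector avoiding the negative axis, and may grow at unrelated speeds. With a growing number of terms the expansion is valid up to $\Lambda=c\kappa$. It is Borel summable, so that the hypergeometric function can be recovered from the Whittaker function (Corollary~\ref{cor:borel}).

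The order $\Lambda^3/\kappa^2$ of the relative error in $\cF\approx\cW$ is attained. Hence neither the rate $\kappa^{-2}$ nor the range $\Lambda=o(\kappa^{2/3})$ can be improved (Theorem~\ref{thm:sharp}). We also determine the sequences of complex multiplicities along which the limit formula holds (Proposition~\ref{prop:complex}).

As in \cite{Sh}, we start from the expansions of both functions in series solutions. Termwise estimates do not give a relative error, because the terms cancel heavily. We therefore express the remainder through derivatives of $\cW$ itself, with holomorphic coefficients.

\section{Preliminaries}

\subsection{Notation on root systems}

Let $\fa$ be an $n$-dimensional Euclidean space, identified with its dual, and let $\Delta$ be its Laplacian. On $\fac$ we use the bilinear form $(\ ,\ )$ and the Hermitian norm $|\cdot|$. Let $R$ be a reduced root system spanning $\fa$, with positive roots $R_+$, simple roots $\alpha_1,\dots,\alpha_n$, Weyl group $W$ and open chamber $\fa_+$. The eigenfunctions factor over the irreducible components, so we assume $R$ irreducible. Put
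\[
\alpha^\vee=\frac{2\alpha}{(\alpha,\alpha)},\quad
\lambda_\alpha=(\lambda,\alpha^\vee),\quad
\rho^\vee=\sum_{\alpha\in R_+}\alpha^\vee,\quad
t_i=e^{-\alpha_i/2},
\]
where $e^\mu$ is the function $x\mapsto e^{(\mu,x)}$. For a $W$-invariant function $k:R\to\mathbb C$ put
\[
\hat k_\alpha=k_\alpha-\tfrac12,\quad
g_\alpha=k_\alpha(k_\alpha-1),\quad
\ep_\alpha=\hat k_\alpha^{-2},\quad
\kappa=\min_\alpha|\hat k_\alpha| .
\]
We regard $\ep$ as a vector with one coordinate for each $W$-orbit, and write $|\ep|=\max|\ep_\alpha|=\kappa^{-2}$.

We treat two cases together. In the \emph{reduced case} put $R'=R$, $k'=k$ and $\nu=\nu_\alpha=0$. In the \emph{non-reduced case} $R$ has type $C_n$ ($n\ge1$), and $R'=R\cup\{\alpha/2:\alpha\text{ long}\}$ has type $BC_n$. We then fix $\nu\in\mathbb C$, let $\nu_\alpha$ be $\nu$ on long roots and $0$ on short roots, and put $k'_\alpha=k_\alpha-\nu_\alpha$ and $k'_{\alpha/2}=2\nu$.

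Let $Q$ be the $\mathbb Z$-span and $Q_+$ the $\mathbb Z_{\ge0}$-span of $R'_+$. For $\mu\in Q_+$ the function $e^{-\mu}$ is a monomial in $t=(t_1,\dots,t_n)$ of degree $d(\mu)=(\mu,\rho^\vee)$. Coefficients indexed by $\mu\notin Q_+$ are understood to be zero.

We fix $0<\theta<\pi$. In Section 2, except in Proposition~\ref{prop:complex}, we assume
\begin{equation}\label{eq:sector}
|\arg\hat k_\alpha|\le\pi-\theta\qquad(\alpha\in R).
\end{equation}
The letters $C$ and $c$ denote large and small positive constants. They depend only on $R'$, $\nu$ and $\theta$, and may change from line to line.

If $p$ is a polynomial of degree at most $l$ and $Z$ is a product of complex balls centered at $0$, then
\begin{equation}\label{eq:bern}
\sup_{sZ}|p|\le s^l\sup_Z|p|\qquad(s\ge1).
\end{equation}
This inequality of Bernstein is the maximum principle for $z^{-l}p(z\zeta)$ on $|z|\ge1$.

\subsection{The Heckman-Opdam hypergeometric function}

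Put $\rho=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha$ and $\delta^{1/2}=e^\rho\prod_{\beta\in R'_+}(1-e^{-\beta})^{k'_\beta}$. In our parameters, the Calogero-Moser Hamiltonian of $(R',k')$ is
\begin{equation}\label{eq:HCM}
H_\CM=\Delta-\sum_{\alpha\in R_+}(\alpha,\alpha)
\frac{(g_\alpha+\nu_\alpha^2)e^{-\alpha}
+\nu_\alpha\hat k_\alpha(e^{-\alpha/2}+e^{-3\alpha/2})}{(1-e^{-\alpha})^2}.
\end{equation}
Let $\Psi_\CM(\lambda,k;y)$ be its series eigenfunction with eigenvalue $(\lambda,\lambda)$, exponents in $\lambda-Q_+$, and leading term $e^\lambda$. By the duplication formula, the unnormalized $c$-function of $(R',k')$ is
\[
\tilde c(\lambda,k)=\frac{c_\T(\lambda)}{\prod_{\alpha\in R_+}\Gamma(\lambda_\alpha+k_\alpha)},
\qquad
c_\T(\lambda)=\prod_{\alpha\in R_+}
\frac{\Gamma(\lambda_\alpha)\Gamma(\lambda_\alpha+\frac12)}
{4^{\nu_\alpha}\Gamma(\lambda_\alpha+\nu_\alpha+\frac12)} .
\]
The hypergeometric function $F$ of $(R',k')$ is given by $\tilde F=\tilde c(\rho,k)F$ and
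\[
\delta^{1/2}\tilde F(\lambda,k;y)=\sum_{w\in W}\tilde c(w\lambda,k)\Psi_\CM(w\lambda,k;y).
\]
For $\alpha\in R_+$ and $m>0$ with $m\alpha\in Q$, put $P_{\alpha,m}=\{\lambda\in\fac:\lambda_\alpha=m\}$. Note that $2m$ is an integer. We use the following known results.

\begin{Thm}\label{thm:known}
{\rm(i)} The series $\Psi_\CM(\lambda,k;y)$ converges for $\re y\in\fa_+$. It is meromorphic in $\lambda$, with at most simple poles, which lie along the hyperplanes $P_{\alpha,m}$.

{\rm(ii)} For $\re y\in\fa_+$, the function $\tilde F$ is entire in $(\lambda,k')$.

{\rm(iii)} Let $k'\ge0$ and $y\in\fa$. Then $F(\lambda,k;y)>0$ for $\lambda\in\fa$, and $|F(\lambda,k;y)|\le F(\re\lambda,k;y)$ for $\lambda\in\fac$. If $\lambda\in\fa_+$, then $e^{\rho-\lambda}F(\lambda,k;\cdot)$ is bounded on $\fa_+$.
\end{Thm}

For (i) and (ii) see \cite[\S2]{Op} and \cite[Part I, Proposition 4.2.5 and \S4.3]{HS}. For (iii) see \cite[\S3]{Sc} and \cite[\S3]{NPP}.

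\subsection{The Whittaker function}

The Toda Hamiltonian is
\[
H_\T=\Delta-V_0,\qquad V_0=\sum_{i=1}^n(\alpha_i,\alpha_i)(t_i^2+\nu_{\alpha_i}t_i).
\]
Let $\Psi_\T(\lambda;x)$ be its series eigenfunction, normalized like $\Psi_\CM$. The Whittaker function
\begin{equation}\label{eq:defW}
\cW(\lambda;x)=\sum_{w\in W}c_\T(w\lambda)\Psi_\T(w\lambda;x)
\end{equation}
is entire on $\fac\times\fac$ (cf.\ \cite{Ja,Ha,OS,DE}). For $L\ge1$ we measure its local size by
\[
\cW^*_L(\lambda;x)=\sup\{|\cW(\lambda;x+y)|:y\in\fa,\ |y|\le1/L\}.
\]
Put $\Lambda=\Lambda(\lambda,x)=\max\{1,|\lambda|,|t_1(x)|,\dots,|t_n(x)|\}$ and let $L\ge\Lambda$. The function $u(y)=\cW(\lambda;x+y/L)$ satisfies
\begin{equation}\label{eq:rescaled}
\Delta u=L^{-2}\{V_0(x+y/L)+(\lambda,\lambda)\}u\qquad(y\in\fa,\ |y|\le2).
\end{equation}
The coefficient and each of its derivatives are bounded uniformly in $\lambda,x,L$. Interior elliptic estimates (cf.\ \cite{GT}) therefore give, for each homogeneous polynomial $h$,
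\begin{equation}\label{eq:elliptic}
|h(\partial)\cW(\lambda;x)|\le C_hL^{\deg h}\,\cW^*_L(\lambda;x)\qquad(L\ge\Lambda).
\end{equation}

\section{Expansion of the Heckman-Opdam hypergeometric function around the Whittaker function}

\subsection{Expansion of the Calogero-Moser Hamiltonian}

Let $\kappa\ge1$. Using principal logarithms, define
\[
\log g_\alpha=\log k_\alpha+\log(k_\alpha-1),\qquad
\tau=\frac12\sum_{\alpha\in R_+}(\log g_\alpha)\,\alpha^\vee .
\]
Then $(\alpha_i,\tau)=\log g_{\alpha_i}$. The substitution $y=x+\tau$ turns $H_\CM$ into
\[
H(\ep)=\Delta-V(\ep),\qquad V(\ep)=\sum_{\mu\in Q_+\setminus\{0\}}v_\mu(\ep)e^{-\mu}.
\]
By (\ref{eq:HCM}), only multiples $\mu=m\alpha$ of roots $\alpha\in R_+$ occur, and
\begin{equation}\label{eq:v}
v_{m\alpha}=m(\alpha,\alpha)e^{-m(\alpha,\tau)}\times
\begin{cases}g_\alpha+\nu_\alpha^2&(m\in\mathbb Z),\\
2\nu_\alpha\hat k_\alpha&(m\in\frac12+\mathbb Z).\end{cases}
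\end{equation}

\begin{Lem}\label{lem:ham}
The $v_\mu$ are holomorphic in $\ep$ for $|\ep|\le1$, and
\[
|v_\mu(\ep)|\le C\,d(\mu)\,(2|\ep|)^{\lceil d(\mu)/2\rceil-1}.
\]
We have $V(0)=V_0$. The homogeneous part $V_j$ of $V(\ep)$ of degree $j$ in $\ep$ is a polynomial in $t$ of degree at most $2j+2$.
\end{Lem}

\begin{proof}
The factor $e^{-(\mu,\tau)}$ is a monomial of degree $d(\mu)$ in the $g_{\alpha_i}^{-1/2}$. The support of a positive root contains a simple root of the same length. A positive long root of $C_n$ contains the long simple root once, and every other simple root an even number of times. Hence $v_{m\alpha}$ is the product of $m(\alpha,\alpha)$, of either $1+\nu_\alpha^2/g_\alpha$ or $2\nu_\alpha(1-\ep_\alpha/4)^{-1/2}$, and of a monomial of degree $\lceil d(m\alpha)/2\rceil-1$ in the quantities $1/g_\beta=\ep_\beta/(1-\ep_\beta/4)$. All the assertions follow.
\end{proof}

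\subsection{Expansion of the series solutions}

We have $\Psi_\CM(\lambda,k;x+\tau)=e^{(\lambda,\tau)}\Psi(\lambda,\ep;x)$, where $\Psi=\sum_\mu b_\mu(\lambda,\ep)e^{\lambda-\mu}$ is determined by $b_0=1$ and
\begin{equation}\label{eq:rec}
(\mu,\mu-2\lambda)\,b_\mu=\sum_\beta v_\beta(\ep)\,b_{\mu-\beta}.
\end{equation}
At $\ep=0$ this series is $\Psi_\T$. By (\ref{eq:rec}), $b_\mu$ is a rational function of $\lambda$ of degree at most $0$. Its denominator divides the product of the $(\beta,\beta-2\lambda)$ with $\beta\ne0$ and $\beta,\mu-\beta\in Q_+$. By Theorem~\ref{thm:known}(i) and continuity in $\ep$, its poles are simple and lie only on those $P_{\alpha,m}$ with $\mu-m\alpha\in Q_+$. For these, $2m\le d(\mu)$.

Define the $W$-invariant function
\[
\sigma(\lambda)=\prod_{\alpha\in R_+}\min\{1,\dist(2\lambda_\alpha,\mathbb Z)\}.
\]
For a series $f=\sum_{\mu\in Q_+}f_\mu(\lambda)e^{\lambda-\mu}$ and $L\ge1$ put
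\[
\|f\|_L=\sup\{\sigma(\lambda)|f_\mu(\lambda)|(2L)^{d(\mu)}:
\mu\in Q_+,\ |\lambda|<2L,\ \sigma(\lambda)\ne0\}.
\]
If the $f_\mu$ are meromorphic and $\|f\|_L<\infty$, then $f$ converges for $|t_i|<2L$, and its residues in $\lambda$ may be computed termwise.

\begin{Lem}\label{lem:series}
If $L\ge1$ and $|\ep|\le cL^{-2}$, then $\|\Psi(\cdot,\ep)\|_L\le e^{CL}$.
\end{Lem}

\begin{proof}
Let $|\ep|\le(2AL)^{-2}$, where $A\ge1$ will be chosen at the end. The constants $C_1,\dots,C_4$ do not depend on $A$. Suppose first that
\begin{equation}\label{eq:good}
-\re(\lambda,\beta)\ge L\,d(\beta)\qquad(\beta\in Q_+).
\end{equation}
Then $|(\mu,\mu-2\lambda)|\ge L\,d(\mu)$. By (\ref{eq:rec}), the series $\sum|b_\mu|z^{d(\mu)}$ is majorized coefficientwise by
\[
\exp\Big(L^{-1}\sum_\beta|v_\beta|\,z^{d(\beta)}/d(\beta)\Big).
\]
At most $n_+=|R_+|$ of the $v_\beta$ are non-zero in each degree. So by Lemma~\ref{lem:ham} the exponent is at most $C_1A^2L$ at $z=AL$. Thus $|b_\mu|\le e^{C_1A^2L}(AL)^{-d(\mu)}$ in the region (\ref{eq:good}).

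Now fix $\mu$ with $d=d(\mu)\ge1$. The function
\[
p(\lambda)=b_\mu(\lambda,\ep)\prod_{\alpha\in R_+}\prod_{l=1}^d(2\lambda_\alpha-l)
\]
is a polynomial of degree at most $n_+d$. The region (\ref{eq:good}) contains the ball of radius $L+d$ about $-C_2(L+d)\rho^\vee$. Dilating this ball about its center by a fixed factor, we cover $|\lambda|<2L$. Hence (\ref{eq:bern}) gives
\[
|p(\lambda)|\le e^{C_1A^2L}(AL)^{-d}\,(C_3(L+d))^{n_+d}\qquad(|\lambda|<2L).
\]
For $z\in\mathbb C$, the $i$-th smallest of $|z-1|,\dots,|z-d|$ is at least $(i-1)/2$. Therefore $\prod_{l=1}^d|z-l|\ge\dist(z,\mathbb Z)\,2^{1-d}(d-1)!$, and we obtain
\[
\sigma(\lambda)|b_\mu|\le e^{C_1A^2L}\Big(\frac{C_4}{AL}\Big)^d\Big(1+\frac Ld\Big)^{n_+d}
\le e^{(C_1A^2+n_+)L}\Big(\frac{C_4}{AL}\Big)^d .
\]
Take $A=2C_4$.
\end{proof}

For $1+|\lambda|\le c\kappa$ and $\re(x+\tau)\in\fa_+$ we define
\begin{equation}\label{eq:defF}
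\cF(\lambda,k;x)=\prod_{\alpha\in R_+}
\{\Gamma(k_\alpha+\lambda_\alpha)\Gamma(k_\alpha-\lambda_\alpha)\}^{1/2}
\cdot(\delta^{1/2}\tilde F)(\lambda,k;x+\tau).
\end{equation}
The square roots are taken with the standard branch of $\log\Gamma$ on $\mathbb C\setminus(-\infty,0]$. The product in front is $W$-invariant in $\lambda$, so
\begin{gather}
\cF(\lambda,k;x)=\sum_{w\in W}c_\T(w\lambda)\,\gamma(w\lambda,k)\,\Psi(w\lambda,\ep;x),\label{eq:conn}\\
\gamma(\lambda,k)=\prod_{\alpha\in R_+}g_\alpha^{\lambda_\alpha/2}
\Big(\frac{\Gamma(k_\alpha-\lambda_\alpha)}{\Gamma(k_\alpha+\lambda_\alpha)}\Big)^{1/2}.\notag
\end{gather}

\begin{Rem}\label{rem:sh}
Let $\cF^\circ$ be defined as in (\ref{eq:defF}), but with the factor $\prod_{\alpha\in R_+}\Gamma(k_\alpha)$ in front. This is the normalization of \cite{Sh}. In the notation of that paper, take $k=k_M$ and
\[
x=w_0\log a+\frac12\sum_{\alpha\in R_+}\log\frac{(\alpha,\alpha)}2\;\alpha^\vee .
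\]
Then $x+\tau=\log a_M$, and the two sides of \cite[Theorem 3]{Sh} are $\lim\cF^\circ$ and $\cW$. For fixed $\lambda$, Stirling's formula gives
$\cF^\circ=\{1-\sum_{\alpha\in R_+}\lambda_\alpha^2/(2\hat k_\alpha)+O(\kappa^{-2})\}\cF$.
The normalization (\ref{eq:defF}) removes this error of order $\kappa^{-1}$.
\end{Rem}

Define polynomials $\ell_j$ of degree $2j+1$ by
\[
\phi(z,s):=\frac{\sinh zs}{2\sinh(s/2)}-z\cosh\frac s2
=\sum_{j\ge1}\ell_j(z)\frac{s^{2j}}{(2j-1)!}.
\]
For instance $\ell_1(z)=(z^3-z)/6$. From now on we write $M=\lfloor L\rfloor+1$, so that $L<M\le2L$. We need the following form of Stirling's expansion.

\begin{Lem}\label{lem:stirling}
Let $L\ge1$ and $|\lambda|<2L$. Then $|\ell_j(\lambda_\alpha)|\le L(CL^2)^j$ for $1\le j<M$. If also $L\le c\kappa$, then
\[
\Big|\log\gamma(\lambda,k)-\sum_{\alpha\in R_+}\sum_{j=1}^{M-1}\ell_j(\lambda_\alpha)\ep_\alpha^j\Big|
\le(CL^2|\ep|)^M .
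\]
\end{Lem}

\begin{proof}
For large positive $k$ we have
\[
\log\gamma(\lambda,k)=\sum_{\alpha\in R_+}\int_0^\infty e^{-\hat k_\alpha s}\phi(\lambda_\alpha,s)\frac{ds}s .
\]
Indeed, the terms belonging to $\alpha$ on the two sides vanish at $\lambda_\alpha=0$. Their derivatives in $\lambda_\alpha$ agree by Gauss' integral for $\Gamma'/\Gamma$ and Frullani's integral for the logarithm. The formula continues to the sector (\ref{eq:sector}) if we integrate along the ray $\arg s=-\frac12\arg\hat k_\alpha$. On this ray $\re s\ge c|s|$ and $\re(\hat k_\alpha s)\ge c\kappa|s|$.

Both on the ray and on the disc $|s|\le2$ we have $|\phi(\lambda_\alpha,s)|\le CLe^{CL|s|}$. Cauchy's inequality on $|s|=j/L$ gives the bound for $\ell_j$. Cauchy's inequality on $|s|=2$ bounds the coefficient of $s^{2j}$ by $e^{CL}4^{-j}$ for all $j$. Treating $|s|\le1$ and $|s|\ge1$ separately, we see that on the ray $\phi$ differs from the sum of its terms with $j<M$ by at most $e^{CL(1+|s|)}|s|^{2M}$. For $L\le c\kappa$ this difference contributes at most $e^{CL}(2M-1)!\,(C/\kappa)^{2M}\le(CL^2|\ep|)^M$ to the integral.
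\end{proof}

Define $\gamma_j$ and $\Psi_j$, homogeneous of degree $j$ in $\ep$, by the formal expansions
\[
\sum_{j\ge0}\gamma_j(\lambda)=\exp\sum_{\alpha\in R_+}\sum_{j\ge1}\ell_j(\lambda_\alpha)\ep_\alpha^j,
\qquad
\sum_{j\ge0}\Psi_j(\lambda)=\Big(\sum_{j\ge0}\gamma_j(\lambda)\Big)\Psi(\lambda,\ep).
\]
Then $\gamma_j$ is a polynomial of degree at most $3j$ in $\lambda$. The coefficients of the series $\Psi_j$ are rational in $\lambda$, and $\Psi_0=\Psi_\T$.

\begin{Prop}\label{prop:series}
Let $L\ge1$. For $0\le j<M$ and all $\ep$ we have $\|\Psi_j\|_L\le e^{CL}(CL^2|\ep|)^j$. If $L\le c\kappa$, then
\[
\Big\|\gamma\Psi-\sum_{j<M}\Psi_j\Big\|_L\le(CL^2|\ep|)^M .
\]
\end{Prop}

\begin{proof}
Put $G(\ep)=\exp\big(\sum_\alpha\sum_{j=1}^{M-1}\ell_j(\lambda_\alpha)\ep_\alpha^j\big)\Psi(\lambda,\ep)$. Its coefficients are holomorphic in $\ep$. By Lemmas~\ref{lem:series} and \ref{lem:stirling}, $\|G(\ep)\|_L\le e^{CL}$ for $|\ep|\le cL^{-2}$. Cauchy's inequality for $z\mapsto G(z\ep)$ shows that the homogeneous part of degree $j$ has norm at most $e^{CL}(CL^2|\ep|)^j$. For $j<M$ this part is $\Psi_j$.

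If $L\le c\kappa$, the parts with $j\ge M$ have total norm at most $e^{CL}(CL^2|\ep|)^M$. The same bound holds for $\gamma\Psi-G$ by Lemma~\ref{lem:stirling}. Since $L<M$, the factor $e^{CL}$ can be absorbed in $C^M$.
\end{proof}

\subsection{Differential operators relating the two models}

Let $\Res_{\alpha,m}f$ be the restriction of $(\lambda_\alpha-m)f$ to $P_{\alpha,m}$. Put $r_{\alpha,m}=\Res_{\alpha,m}b_{m\alpha}(\cdot,0)$. We call a series $f=\sum f_\mu(\lambda)e^{\lambda-\mu}$ \emph{admissible}, on $\fac$ or on a ball about $0$, if the $f_\mu$ are meromorphic there, with at most simple poles along the $P_{\alpha,m}$, and
\begin{equation}\label{eq:adm}
\Res_{\alpha,m}f(\lambda)=r_{\alpha,m}(\lambda)\,f(s_\alpha\lambda)
\qquad(\lambda\in P_{\alpha,m}\text{ generic}).
\end{equation}
Here $s_\alpha\lambda=\lambda-m\alpha$, so (\ref{eq:adm}) means $\Res_{\alpha,m}f_\mu(\lambda)=r_{\alpha,m}(\lambda)f_{\mu-m\alpha}(s_\alpha\lambda)$ for all $\mu$. Admissibility is preserved by the operators $e^{-\mu}u(\partial)$, where $\mu\in Q_+$ and $u$ is a polynomial. It is also preserved by multiplication by $W$-invariant polynomials in $\lambda$.

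Residue relations of this form are known for the Harish-Chandra series (cf.\ \cite[\S2]{Op}). The next lemma says that the factor $\gamma$ makes them independent of $k$.

\begin{Lem}\label{lem:adm}
If $1\le L\le c\kappa$, then $\gamma\Psi$ is admissible on $|\lambda|<2L$. Every $\Psi_j$ is admissible on $\fac$.
\end{Lem}

\begin{proof}
The coefficients on both sides of (\ref{eq:adm}) are polynomials in $\nu$. So in the non-reduced case we may assume $2\nu\notin\mathbb Z$. Then $c_\T$ is finite and non-zero at a generic point $\lambda$ of $P_{\alpha,m}$.

Near such a point each term of (\ref{eq:conn}) has at most a simple pole. It comes from $\Psi(w\lambda)$ if $w\alpha\in R_+$, and from $c_\T(w\lambda)$ otherwise. The residues add up to zero by Theorem~\ref{thm:known}(ii), and the residue of the $w$-th term has exponents in $w\lambda-Q_+$. If $w\lambda-\lambda$ is constant on $P_{\alpha,m}$, then $w$ fixes $\alpha^\perp$ pointwise. So for generic $\lambda$ we have $w\lambda-\lambda\in Q$ only for $w=1,s_\alpha$, and the residues of these two terms must cancel. This proves (\ref{eq:adm}) for $\gamma\Psi$, with $r_{\alpha,m}$ replaced by
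\[
r=-\Res_{\alpha,m}(c_\T\circ s_\alpha)/c_\T .
\]
The function $r$ does not depend on $k$. Let $\ep\to0$ along a positive ray, and compare asymptotic expansions by means of Lemma~\ref{lem:stirling}. We get the same relation for each $\Psi_j$, first for positive $\ep$ and then identically in $\ep$. The case $j=0$, $\mu=m\alpha$ shows that $r=r_{\alpha,m}$.
\end{proof}

Let $\cD_l$ be the space of differential operators $\sum_{\mu\in Q_+}e^{-\mu}u_\mu(\partial)$ with $d(\mu)+\deg u_\mu\le l$ for all $\mu$. These sums are finite, and $\cD_l\cD_{l'}\subset\cD_{l+l'}$. We call $u_0(\partial)$ the constant term. The first step of the next proof adapts the way differential operators are obtained from Baker-Akhiezer functions by Krichever and by Chalykh and Veselov (cf.\ \cite{CV,Ch}).

\begin{Prop}\label{prop:U}
{\rm(i)} There are unique operators $U_j\in\cD_{3j}$, independent of $\lambda$ and homogeneous polynomials of degree $j$ in $\ep$, such that $U_j\Psi_\T=\Psi_j$. We have $U_0=1$, the constant term of $U_j$ is $\gamma_j(\partial)$, and the formal series $U=\sum U_j$ satisfies
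\[
H(\ep)\,U=U\,H_\T .
\]

{\rm(ii)} For each $W$-invariant polynomial $p$ there is $D_p\in\cD_{\deg p}$, with constant term $p(\partial)$, such that $D_p\Psi_\T=p(\lambda)\Psi_\T$.
\end{Prop}

\begin{proof}
Let $f\ne0$ be admissible on $\fac$ with rational coefficients. Choose $\mu$ with $f_\mu\ne0$ and $d(\mu)$ minimal. By (\ref{eq:adm}), $f_\mu$ has no poles, so it is a polynomial. The series $f-e^{-\mu}f_\mu(\partial)\Psi_\T$ is again admissible. Its $\mu$-th coefficient vanishes, and its other coefficients of degree at most $d(\mu)$ are those of $f$. Repeating this step, we get $f=D\Psi_\T$ for a possibly infinite sum $D=\sum e^{-\mu}u_\mu(\partial)$ with polynomials $u_\mu$. Such a $D$ is unique, as one sees from a term of lowest degree.

By Lemma~\ref{lem:adm} this applies to $\Psi_j$ and gives $U_j=\sum e^{-\mu}u_{j,\mu}(\partial)$ with $u_{j,0}=\gamma_j$. The operator $H(\ep)U-UH_\T$ annihilates $\Psi_\T$, so it is zero. Thus
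\[
[\Delta,U_j]=[V_0,U_j]+\sum_{l=1}^jV_lU_{j-l}.
\]
Write the last sum as $\sum e^{-\mu}q_\mu(\partial)$. Applying both sides to $e^\lambda$ gives
\begin{equation}\label{eq:recU}
(\mu,\mu-2\lambda)u_{j,\mu}(\lambda)
=\sum_{d(\beta)\le2}v_\beta(0)\{u_{j,\mu-\beta}(\lambda)-u_{j,\mu-\beta}(\lambda-\beta)\}+q_\mu(\lambda).
\end{equation}
We show $\deg u_{j,\mu}\le3j-d(\mu)$ by induction on $j$ and then on $d(\mu)$. A polynomial of negative degree is zero. The claim is true for $\mu=0$. By Lemma~\ref{lem:ham}, $V_lU_{j-l}\in\cD_{3j+2-l}\subset\cD_{3j+1}$. Taking a difference lowers the degree of a polynomial by at least one. Hence the right side of (\ref{eq:recU}) has degree at most $3j+1-d(\mu)$. For $\mu\ne0$ the factor $(\mu,\mu-2\lambda)$ has degree exactly one, and the claim follows. This proves (i).

For (ii), which is the well-known integrability of the Toda model, apply the same argument to $f=p(\lambda)\Psi_\T$. Then $[H_\T,D_p]=0$, and the coefficients of $D_p$ satisfy (\ref{eq:recU}) with $q_\mu=0$.
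\end{proof}

By Chevalley's theorem, the polynomials on $\fac$ form a free module of rank $|W|$ over the $W$-invariant ones. Fix a homogeneous basis $\mathcal H$. Put $\varpi(\lambda)=\prod_{\alpha\in R_+}\lambda_\alpha$. Recall that
\[
\det\big(h(w\lambda)\big)_{w\in W,\,h\in\mathcal H}=c_0\,\varpi(\lambda)^{|W|/2},\qquad c_0\ne0 .
\]
(The determinant is non-zero by Galois theory, its rows coincide in pairs on each hyperplane $\lambda_\alpha=0$, and its degree is $|R_+||W|/2$.) Let
\[
Z_L=\{(\lambda,t)\in\fac\times\mathbb C^n:|\lambda|\le L,\ |t_i|\le L\ (1\le i\le n)\}.
\]

\begin{Prop}\label{prop:div}
Let $L\ge1$, and let $f$ be admissible on $|\lambda|<2L$ with $\|f\|_L<\infty$. There are unique holomorphic functions $a_h[f](\lambda,t)$ on $\{|\lambda|<2L,\ |t_i|<2L\}$ such that
\begin{equation}\label{eq:div}
f(w\lambda)=\sum_{h\in\mathcal H}a_h[f](\lambda,t)\,h(\partial)\Psi_\T(w\lambda)\qquad(w\in W).
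\end{equation}
They satisfy $|a_h[f]|\le e^{CL}\|f\|_L$ on $Z_L$. If $f=D\Psi_\T$ with $D\in\cD_l$, then $a_h[f]$ is a polynomial in $(\lambda,t)$ of degree at most $l-\deg h$.
\end{Prop}

\begin{proof}
First let $f=D\Psi_\T$ with $D\in\cD_l$. We may assume $D=e^{-\mu}h(\partial)p(\partial)$, with $h\in\mathcal H$ and $p$ homogeneous and $W$-invariant. Then
\[
D\Psi_\T=p(\lambda)e^{-\mu}h(\partial)\Psi_\T+e^{-\mu}h(\partial)(p(\partial)-D_p)\Psi_\T .
\]
The last operator lies in $\cD_l$ and has lower order than $D$. By induction on the order, (\ref{eq:div}) holds with polynomials of the stated degrees that are $W$-invariant in $\lambda$.

Next consider the matrix $Y=(e^{-w\lambda}h(\partial)\Psi_\T(w\lambda))_{w,h}$, a function of $(\lambda,t)$. Since $\sum_ww\lambda=0$, the factors $e^{-w\lambda}$ do not affect its determinant. Apply the first step to the operators $\partial_{\rho^\vee}h(\partial)$ and take the trace. We find $\partial_{\rho^\vee}\det Y=q\det Y$, where $q$ is a polynomial of degree at most one in $(\lambda,t)$. Now $\partial_{\rho^\vee}=-\sum t_i\,\partial/\partial t_i$, and $Y=(h(w\lambda))$ at $t=0$. So $q$ vanishes at $t=0$, and hence is a linear form in $t$ with constant coefficients. It follows that
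\begin{equation}\label{eq:wronski}
\det Y=c_0\,\varpi(\lambda)^{|W|/2}e^{-q(t)}.
\end{equation}
For general $f$, Cramer's rule gives the unique meromorphic solution $a_h[f]=\det Y_h/\det Y$ of (\ref{eq:div}). Here $Y_h$ is $Y$ with the $h$-th column replaced by $(e^{-w\lambda}f(w\lambda))_w$.

To prove holomorphy it suffices to consider a generic point of each hyperplane in $\{\sigma=0\}$. We may drop the factors $e^{-w\lambda}$ again. Every column of $Y_h$ then comes from an admissible series. On $\lambda_\alpha=0$ the entries are regular, and the rows $w$ and $ws_\alpha$ coincide. So $\det Y_h$ vanishes there to order at least $|W|/2$, which cancels the zero of (\ref{eq:wronski}).

On $\lambda_\alpha=m$, with $\alpha\in R$ and $m>0$, there are no poles unless $m\alpha\in Q$. In that case only the rows with $w\alpha\in R_+$ can have a pole. By (\ref{eq:adm}), the residue of such a row is $r_{w\alpha,m}(w\lambda)$ times the row $ws_\alpha$, which is regular. Extend this factor holomorphically near our point, and subtract $r_{w\alpha,m}(w\lambda)/(\lambda_\alpha-m)$ times the row $ws_\alpha$ from the row $w$. This removes all poles without changing the determinant. Thus $a_h[f]$ is holomorphic.

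Finally let $|\lambda|<2L$ and $|t_i|\le L$. By Lemma~\ref{lem:series},
\[
\sigma(\lambda)|Y_{w,h}|\le e^{CL}\sum_{\mu\in Q_+}|h(w\lambda-\mu)|\,2^{-d(\mu)}\le e^{CL}.
\]
Likewise $\sigma(\lambda)|e^{-w\lambda}f(w\lambda)|\le C\|f\|_L$. Since $|\varpi|\ge c\sigma$, (\ref{eq:wronski}) gives
\[
\sigma(\lambda)^{3|W|/2}\,|a_h[f]|\le e^{CL}\|f\|_L .
\]
Suppose $|\lambda|\le L$ and put $\xi=\rho^\vee/|\rho^\vee|$. The function $z\mapsto\sigma(\lambda+z\xi)$ has at most $C$ zeros in $|z|\le2$. So some circle about $0$ of radius less than $1$ has distance at least $c$ from all its zeros, and $\sigma(\lambda+z\xi)\ge c$ on this circle. The maximum principle now gives the bound on $Z_L$.
\end{proof}

\subsection{Expansion of the eigenfunctions}

The three propositions combine to give the main theorem.

\begin{Thm}\label{thm:main}
There are constants $C,c>0$, depending only on $R'$, $\nu$ and $\theta$, with the following property. Let $k$ satisfy {\rm(\ref{eq:sector})}, let $\lambda,x\in\fac$, and let $\Lambda(\lambda,x)\le L\le c\kappa$. Put $X=CL^3/\kappa^2$. Then for every integer $N$ with $1\le N\le L$,
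\begin{equation}\label{eq:main}
\Big|\cF(\lambda,k;x)-\sum_{j=0}^{N-1}U_j\cW(\lambda;x)\Big|
\le\frac{X^Ne^X}{N!}\,\cW^*_L(\lambda;x).
\end{equation}
\end{Thm}

\begin{proof}
The series $E=\gamma\Psi-\sum_{j<M}\Psi_j$ is admissible by Lemma~\ref{lem:adm}. Apply (\ref{eq:div}) to $\Psi_j$ and to $E$, multiply by $c_\T(w\lambda)$, and sum over $w$. By (\ref{eq:defW}), (\ref{eq:conn}) and Proposition~\ref{prop:U},
\[
U_j\cW=\sum_ha_h[\Psi_j]\,h(\partial)\cW,\qquad
\cF-\sum_{j<M}U_j\cW=\sum_ha_h[E]\,h(\partial)\cW .
\]
These identities hold for generic $\lambda$, and by continuity for all $|\lambda|\le L$.

Let $1\le j\le L$. We use Propositions~\ref{prop:series} and \ref{prop:div} with $j$ in place of $L$. They give $|a_h[\Psi_j]|\le(Cj^2|\ep|)^j$ on $Z_j$. But $a_h[\Psi_j]$ is a polynomial of degree at most $3j-\deg h$, and $Z_L=(L/j)Z_j$. By (\ref{eq:bern}) we have on $Z_L$
\[
|a_h[\Psi_j]|\le(Cj^2|\ep|)^j\Big(\frac Lj\Big)^{3j-\deg h}
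\le L^{-\deg h}\frac{(CL^3|\ep|)^j}{j!}.
\]
Together with (\ref{eq:elliptic}) this yields
\begin{equation}\label{eq:term}
|U_j\cW(\lambda;x)|\le\frac{X^j}{j!}\,\cW^*_L(\lambda;x)\qquad(1\le j\le L,\ \Lambda\le L).
\end{equation}
The condition $L\le c\kappa$ is not needed for (\ref{eq:term}). The same two propositions, now used with $L$ itself, give on $Z_L$
\[
|a_h[E]|\le e^{CL}(CL^2|\ep|)^M\le L^{-\deg h}\frac{(CL^3|\ep|)^M}{M!},
\]
because $L<M\le2L$. Hence the left side of (\ref{eq:main}) is at most $\sum_{j=N}^M(X^j/j!)\,\cW_L^*$, and the theorem follows.
\end{proof}

For instance, the choice $N=\lfloor L\rfloor$ bounds the remainder by $(CL/\kappa)^{2N}\cW^*_L$ throughout the range $\Lambda\le L\le c\kappa$. The walls of the translated chamber lie at $|t_i|=|g_{\alpha_i}|^{1/2}$, so this range has the largest possible order.

\begin{Cor}\label{cor:borel}
Fix $\lambda,x\in\fac$ and a positive $W$-invariant function $\omega$ on $R$, and put $k_\alpha=\frac12+\omega_\alpha s$. Then $\sum_jU_j\cW(\lambda;x)$, as a power series in $1/s$, is Borel summable. For large $s>0$ its Borel sum is $\cF(\lambda,k;x)$.
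\end{Cor}

\begin{proof}
Here the constants may depend on $\lambda,x,\omega$. For large $|s|$ with $|\arg s|\le3\pi/4$, the function $\cF$ is holomorphic in $s$, and it is bounded by (\ref{eq:main}). Taking $L=\max\{\Lambda,j\}$ in (\ref{eq:term}) gives $|U_j\cW|\le(Cj/|s|)^{2j}$ for $j\ge1$. For $N\le c\kappa$ take $L=\max\{\Lambda,N\}$ in (\ref{eq:main}). Then $X\le CN$, so the remainder after $N$ terms is at most $(CN/|s|)^{2N}$. For $N>c\kappa$ the same bound follows from the triangle inequality. These are Gevrey estimates of order one in a sector of opening greater than $\pi$. By Watson's theorem \cite[\S8.11]{Hardy}, a holomorphic function satisfying them is the Borel sum of its asymptotic series.
\end{proof}

\subsection{Optimality of the rate and of the range}

In Proposition~\ref{prop:compare} and Theorem~\ref{thm:sharp} we assume that $\nu\ge0$ and that all $k_\alpha$ are real and at least $C$. Then $k'\ge0$ and $\tilde c(\rho,k)>0$. The translated chamber is
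\[
\fa_+-\tau=\{x\in\fa:t_i^2<g_{\alpha_i}\ (1\le i\le n)\}.
\]
Brownian motion with drift, which appears in the next proof, was applied to Whittaker functions by Baudoin and O'Connell \cite{BO}.

\begin{Prop}\label{prop:compare}
For $\lambda,x\in\fa$ we have $\cW>0$ and $\cW^*_\Lambda\le C\cW$. If $\lambda\in\overline{\fa_+}$, $|\lambda|\le c\kappa$ and $x\in\fa_+-\tau$, then
\begin{equation}\label{eq:compare}
0<\frac{\cF(\lambda,k;x)}{\cW(\lambda;x)}
\le\gamma(\lambda,k)\exp\Big(-\frac c\Lambda\sum_{i=1}^n\frac{t_i^4}{g_{\alpha_i}}\Big).
\end{equation}
\end{Prop}

\begin{proof}
We have $\cF>0$ by Theorem~\ref{thm:known}(iii), and hence $\cW\ge0$ by Theorem~\ref{thm:main}. By (\ref{eq:v}), $v_\mu(\ep)\ge v_\mu(0)$ for all $\mu$. The terms $\mu=2\alpha_i$ give
\begin{equation}\label{eq:Vdiff}
V(\ep)-V_0\ge2\sum_i(\alpha_i,\alpha_i)\,t_i^4/g_{\alpha_i}.
\end{equation}

Let $\lambda\in\fa_+$ with $\sigma(\lambda)\ne0$, and put $u=e^{-\lambda}(\cF/\gamma-\cW)$ on $\fa_+-\tau$. This function is bounded above by Theorem~\ref{thm:known}(iii). It is non-positive on the walls, where $\delta$ vanishes. It tends to $0$ as $t\to0$, by (\ref{eq:defW}) and (\ref{eq:conn}). Also $(\Delta+2\partial_\lambda)u\ge V_0u$ by (\ref{eq:Vdiff}).

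Thus $u^+=\max\{u,0\}$, extended by zero to $\fa$, is bounded, continuous, and subharmonic for $\Delta+2\partial_\lambda$. This operator generates a Brownian motion $B_s$ with drift $2\lambda$, and $t(B_s)\to0$ almost surely. Therefore $u^+(x)\le\lim_{s\to\infty}\mathbb E_x\,u^+(B_s)=0$. By continuity in $\lambda$, we get $\cF\le\gamma\cW$ for all $\lambda\in\overline{\fa_+}$ with $|\lambda|\le c\kappa$.

Taking $k$ large and using $W$-invariance in $\lambda$, we see that $\cW>0$ on $\fa\times\fa$. Harnack's inequality for (\ref{eq:rescaled}) now gives $\cW^*_\Lambda\le C\cW$. By (\ref{eq:elliptic}), $|\nabla\log\cW|\le C\Lambda$.

Fix $x_0\in\fa_+-\tau$. Put $\Lambda=\Lambda(\lambda,x_0)$ and $S=\sum_it_i(x_0)^4/g_{\alpha_i}$, so that $S\le n\Lambda^2$. Let $\Omega$ be the part of $\fa_+-\tau$ where $|x-x_0|<1$. Put $\varphi=\cF/(\gamma\cW)$ and $\mathcal L=\Delta+2(\nabla\log\cW,\nabla)$. By (\ref{eq:Vdiff}),
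\[
\mathcal L\varphi=(V(\ep)-V_0)\varphi\ge c_1S\varphi\qquad\text{on }\Omega .
\]
Let $\chi=\exp\{\eta(|x-x_0|^2-1)\}$ with $\eta=c_2S/\Lambda$. If $c_2$ is small enough, then
\[
\mathcal L\chi\le(2n\eta+4\eta^2+C\Lambda\eta)\chi\le c_1S\chi\qquad\text{on }\Omega .
\]
On the boundary of $\Omega$ we have $\varphi\le\chi$, since $\varphi\le1$ everywhere and $\varphi=0$ on the walls. The maximum principle gives $\varphi(x_0)\le e^{-\eta}$, which is (\ref{eq:compare}).
\end{proof}

\begin{Thm}\label{thm:sharp}
Let $\lambda\in\fac$ and $|\lambda|\le\kappa^{2/3}$.

{\rm(i)} On the whole chamber $\fa_+-\tau$,
\[
|\cF(\lambda,k;x)-\cW(\lambda;x)|\le C\min\{1,\Lambda^3/\kappa^2\}\,\cW(\re\lambda;x).
\]

{\rm(ii)} For each $A\ge1$ there are $C_A,c_A>0$ with the following property. If $\max\hat k_\alpha\le A\kappa$, $\lambda\in\fa$, $x\in\fa_+-\tau$ and $\Lambda\ge C_A(1+|\lambda|)$, then
\[
\cW(\lambda;x)-\cF(\lambda,k;x)\ge c_A\min\{1,\Lambda^3/\kappa^2\}\,\cW(\lambda;x).
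\]

{\rm(iii)} If $\lambda\in\fa_+$, $\sigma(\lambda)\ne0$ and $|\lambda|\ge C$, then for real $x$
\[
\lim_{t\to0}\cF(\lambda,k;x)/\cW(\lambda;x)\ge1+c|\lambda|^3/\kappa^2 .
\]
\end{Thm}

\begin{proof}
By $W$-invariance we may assume $\re\lambda\in\overline{\fa_+}$. Lemma~\ref{lem:stirling} with $L=1+|\lambda|$ gives
\begin{equation}\label{eq:loggamma}
\log\gamma(\lambda,k)=\frac16\sum_{\alpha\in R_+}\ep_\alpha(\lambda_\alpha^3-\lambda_\alpha)
+O\big((1+|\lambda|)^5\kappa^{-4}\big).
\end{equation}
In particular $|\log\gamma|\le C(1+|\lambda|)^3\kappa^{-2}\le C$.

Theorem~\ref{thm:known}(iii) and the inequality $|\Gamma(z)|\le\Gamma(\re z)$ for $\re z>0$ give $|\cF(\lambda)|\le\cF(\re\lambda)$. In the limit, $|\cW(\lambda)|\le\cW(\re\lambda)$. By Proposition~\ref{prop:compare}, both $|\cF(\lambda)|$ and $\cW^*_\Lambda(\lambda)$ are then at most $C\cW(\re\lambda)$. This proves (i) when $\Lambda\ge\kappa^{2/3}$. When $\Lambda\le\kappa^{2/3}$, apply Theorem~\ref{thm:main} with $N=1$ and $L=\Lambda$.

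In (ii) we have $\Lambda=t_i$ for some $i$. So (\ref{eq:compare}) gives
\[
\log(\cF/\cW)\le\{C(1+|\lambda|)^3-cA^{-2}\Lambda^3\}\kappa^{-2},
\]
and (ii) follows if $C_A$ is large.

The limit in (iii) equals $\gamma(\lambda,k)$, by (\ref{eq:defW}) and (\ref{eq:conn}). The roots with $\hat k_\alpha=\kappa$ span $\fa$, so $\sum_{\alpha\in R_+}\ep_\alpha\lambda_\alpha^3\ge c|\lambda|^3\kappa^{-2}$. Now use (\ref{eq:loggamma}).
\end{proof}

Suppose that the $k_\alpha$ tend to infinity with bounded ratios, as they do in \cite{Sh}, and that $\lambda$ is real with $|\lambda|=o(\kappa^{2/3})$. For points $x\in\fa_+-\tau$ varying with $k$, Theorem~\ref{thm:sharp} gives the exact criterion
\[
\cF(\lambda,k;x)/\cW(\lambda;x)\to1
\quad\Longleftrightarrow\quad
e^{-(\alpha_i,x)}=o(\kappa^{4/3})\ \text{ for all }i .
\]
By (iii), the exponent $2/3$ is optimal in the spectral variable as well. Moreover, for fixed generic $\lambda\in\fa_+$ the ratio $\cF/\cW$ tends to $1+O(\kappa^{-2})$ as $t\to0$. Comparing this with (ii), we see that no further normalizing factor depending only on $(\lambda,k)$ can improve the rate or the range.

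Finally we drop condition (\ref{eq:sector}). We use the function $\cF^\circ$ of Remark~\ref{rem:sh}, which is entire in $\lambda$.

\begin{Prop}\label{prop:complex}
Fix $\nu$, and let $k$ run through a sequence with $k_\alpha\in\mathbb C\setminus(-\infty,1]$ and $\kappa\to\infty$. Then $\cF^\circ\to\cW$ locally uniformly on $\fac\times\fac$ if and only if $\dist(k_\alpha,(-\infty,0])\to\infty$ for every $\alpha$.
\end{Prop}

\begin{proof}
Formula (\ref{eq:conn}) holds for $\cF^\circ$, with $\gamma$ replaced by the entire function
\[
\gamma^\circ(\lambda)=\prod_{\alpha\in R_+}g_\alpha^{\lambda_\alpha/2}\,\Gamma(k_\alpha)/\Gamma(k_\alpha+\lambda_\alpha).
\]
Lemmas~\ref{lem:ham} and \ref{lem:series} do not use (\ref{eq:sector}), so $\Psi\to\Psi_\T$ locally uniformly where $\sigma\ne0$. In view of (\ref{eq:wronski}), the locally uniform limits $\cF^\circ\to\cW$ and $\gamma^\circ\to1$ are equivalent for $\lambda$ outside a locally finite union of hyperplanes. By the maximum principle they are equivalent on all of $\fac$.

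If one of the distances is bounded along a subsequence, then the corresponding $\gamma^\circ$ have zeros in a fixed compact set, and cannot tend to $1$. Conversely, suppose that all the distances tend to infinity. It suffices to show $\Gamma(k_\alpha)/\Gamma(k_\alpha+z)\sim k_\alpha^{-z}$ locally uniformly in $z$. For $\re k_\alpha\ge0$ this is Stirling's formula. For $\re k_\alpha<0$ and $\im k_\alpha\to\pm\infty$, the reflection formula shows that the quotient is asymptotic to $e^{\mp\pi\sqrt{-1}z}(-k_\alpha)^{-z}=k_\alpha^{-z}$.
\end{proof}

\begin{Ex}
The recurrence (\ref{eq:recU}) computes each $U_j$ in finitely many steps. For any reduced root system it gives
\begin{gather*}
U_1=\gamma_1(\partial)+\sum_{i=1}^ne^{-\alpha_i}u_i(\partial),\\
\gamma_1(\lambda)=\sum_{\alpha\in R_+}\frac{\lambda_\alpha^3-\lambda_\alpha}{6(k_\alpha-\frac12)^2},\qquad
u_i(\lambda)=\frac{\gamma_1(\lambda)-\gamma_1(\lambda-\alpha_i)}{1-\lambda_{\alpha_i}} .
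\end{gather*}
Each $u_i$ is a polynomial of degree at most one. In type $A_1$ put $z=\lambda_\alpha$. Then $\cW=2K_z(2t)$, where $K_z$ is the Macdonald function, and for fixed $z$ and $t$
\[
\cF=\cW+\frac1{6(k-\frac12)^2}\Big\{(2t^2+1-z^2)\,t\frac{d\cW}{dt}-2t^2\,\cW\Big\}+O(k^{-4}).
\]
\end{Ex}

\begin{Rem}
Throughout, all the $k_\alpha$ tend to infinity and $\nu$ is fixed. We have not treated the intermediate confluences of \cite{OS}, in which part of the Calogero-Moser interaction survives in the limit.
\end{Rem}

\end{document}
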